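\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZp}{\mathbb{Z}_+^k}
\newcommand{\tT}{\tilde{T}}

\begin{document}
\title{Regular dilations of product system representations and the Riesz
interpolation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the left cancellative semigroups over which the dilation
theorem of Brehmer and Solel holds. They are exactly the semigroups whose
divisibility order has the Riesz interpolation property, a class that
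contains all right LCM semigroups and the positive cones of all dimension
groups. Over such a semigroup, a completely contractive representation of an
arbitrary product system has a regular isometric dilation if and only if it
satisfies Brehmer's inequalities. Over every other left cancellative
semigroup, some representation satisfies these inequalities and has no
isometric dilation at all. For lattice ordered groups and for all Artin
monoids we reduce the inequalities to generators and show that doubly
commuting representations have Nica-covariant regular dilations.

\textbf{Key words and phrases.} product systems, regular dilations, Riesz
interpolation, right LCM semigroups, Artin monoids, Nica covariance.
\end{abstract}

\section{Introduction}\label{intro}

Let $P$ be a left cancellative semigroup with identity $e$. A product system
$X$ over $P$ consists of $C^*$-correspondences $X(p)$ over a $C^*$-algebra
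$A=X(e)$, together with associative identifications
$X(p)\otimes X(q)\cong X(pq)$ (\cite{F}). A completely contractive (c.c.)
representation $T$ of $X$ on a Hilbert space $H$ is described by contractions
$\tT_p:X(p)\otimes H\to H$, and it is isometric when these are isometries.

For $P=\bZp$ and the trivial product system $X(p)=\bC$, a c.c.\
representation is a $k$-tuple of commuting contractions, and for $k\geq3$ it
need not have an isometric dilation (\cite{Pa}). Brehmer (\cite{B},
\cite[Section I.9]{SzF}) characterized the tuples that have a \emph{regular}
isometric dilation $V$, one for which $P_HV_p^*V_q|H=T_p^*T_q$ whenever
$p\wedge q=0$. Solel \cite[Theorem 3.5]{S} extended this to all product
systems over $\bZp$. A regular isometric dilation exists exactly when
\begin{equation}\label{solel}
\sum_{u\subseteq v}(-1)^{|u|}\,I_{\mathbf e(v)-\mathbf e(u)}\otimes
\tT_{\mathbf e(u)}^*\tT_{\mathbf e(u)}\geq0,\qquad v\subseteq\{1,\ldots,k\},
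\end{equation}
where $\mathbf e(u)$ is the indicator vector of $u$. He also showed that doubly
commuting representations satisfy (\ref{solel}) and that their minimal regular
dilations are Nica-covariant.

Shalit \cite[Theorem 5.1]{Sh} proved that the analogue of (\ref{solel}) is
sufficient over direct sums of commensurable subsemigroups of $\mathbb R_+$,
and expected it to be necessary. For the trivial product system, Li
\cite{L1} characterized the regular representations of lattice ordered
semigroups by inequalities between operator matrices, and so answered a
question of \cite{DFK}. Further work has concentrated on the dual notion of a
$*$-regular, or Nica-covariant, dilation. See \cite{Sk} for product systems
over $\bZp$ and \cite{L2,LL} for right LCM semigroups; dilations to boundary
quotients are studied in \cite{Ch}. For the trivial product system over a
group whose order is a lattice, taking adjoints interchanges regular and
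$*$-regular dilations. There is no such symmetry for general product systems,
as Skalski points out in \cite{Sk}, or for general semigroups.

Our aim is to find the exact range of Solel's theorem. Write $r\leq p$ if
$p\in rP$. We say that $P$ \emph{has interpolation} if, whenever $a,b\leq p,q$,
there is $m$ with $a,b\leq m\leq p,q$. This holds for right LCM semigroups, and
hence for the quasi-lattice ordered semigroups of \cite{N,F}. It also holds for
many semigroups with neither least common multiples nor greatest common
divisors.

In Definition~\ref{reg} we formulate regularity for an arbitrary $P$. The
definition agrees with the usual one whenever greatest common divisors exist.
In Theorem~\ref{main} we prove that, if $P$ has interpolation, $T$ has a
regular isometric dilation if and only if
\[
\sum_{u\subseteq\{1,\ldots,n\}}(-1)^{|u|}
\sup\{I_r\otimes\tT_{r^{-1}p}^*\tT_{r^{-1}p}:\ r\leq p,\ r\leq q_i
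\text{ for } i\in u\}\geq0
\]
for all $q_1,\ldots,q_n\leq p$. Nothing is assumed about the product system,
and $P$ need not be countable, right cancellative or free of units.

In Theorem~\ref{range} we prove the converse. The condition has an equivalent
form that makes sense over every $P$, and, if $P$ does not have interpolation,
some representation satisfies it and has no isometric dilation, regular or
not. Proposition~\ref{twins} shows that, under a descending chain condition,
no other condition on the operators $\tT_p^*\tT_p$ can repair the theorem.

For lattice ordered groups (Theorem~\ref{lgroup}) and for Artin monoids
(Theorem~\ref{artin}) the criterion reduces to inequalities of the form
(\ref{solel}). The first of these theorems contains the results of Solel and
Shalit on (\ref{solel}), together with the necessity that Shalit expected. In
both cases the theorem on doubly commuting representations survives
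(Corollary~\ref{dccor}), although it fails for general right LCM semigroups
(Example~\ref{gl2}).

Section~\ref{prel} fixes the notation, Section~\ref{rd} contains the main
theorems, and Section~\ref{ex} treats particular semigroups.

\section{Preliminaries}\label{prel}

Throughout, $P$ is a left cancellative semigroup with identity $e$, preordered
as above. For $r\leq p$, $r^{-1}p$ is the unique $t$ with $rt=p$. Note that
$sr\leq sp$ if and only if $r\leq p$. We write $D(p)=\{r:r\leq p\}$ and
$[n]=\{1,\ldots,n\}$. A set $J\subseteq P$ is \emph{hereditary} if it contains
$D(p)$ for each $p\in J$. It is an \emph{order ideal} if it is also nonempty
and upward directed. For $s\in P$ we put
$s\cdot J=\bigcup_{r\in J}D(sr)$.

\begin{lemma}\label{ideals}
Suppose $P$ has interpolation and $J,N$ are order ideals. Then $J\cap N$ is an
order ideal and $s\cdot(J\cap N)=s\cdot J\cap s\cdot N$ for all $s\in P$.
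\end{lemma}
\begin{proof}
The set $J\cap N$ is hereditary and contains $e$. If $a,b\in J\cap N$, choose
$p\in J$ and $q\in N$ above both and interpolate. For the second assertion, let
$a\leq sr,sr'$ with $r\in J$ and $r'\in N$. There is $m$ with
$a,s\leq m\leq sr,sr'$. Then $m=sl$ with $l\in J\cap N$, so
$a\in s\cdot(J\cap N)$. The other inclusion is clear.
\end{proof}

Recall that $P$ is \emph{right LCM} if each set $pP\cap qP$ is empty or of the
form $wP$; we then write $w=p\vee q$. Such a semigroup has interpolation (take
$m=a\vee b$). So does a semigroup in which every $D(p)\cap D(q)$ has a greatest
element $p\wedge q$. The positive cone of a dimension group has interpolation
by definition (\cite{G}). The cone $\{0\}\cup(0,\infty)^2$ is an example which
belongs to neither of the first two classes.

Our reference for Hilbert $C^*$-modules is \cite{La}. All inner products are
linear in the second variable.

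\begin{definition}
A \emph{product system} over $P$ is a semigroup $X=\bigsqcup_{p\in P}X(p)$,
where each $X(p)$ is a $C^*$-correspondence over $A=X(e)$, multiplication by
$X(e)$ is given by the module actions, and, for $p\neq e$, multiplication
induces an isomorphism of $X(p)\otimes_AX(q)$ onto $X(pq)$.

A \emph{c.c.\ representation} of $X$ on $H$ is a multiplicative map
$T:X\to B(H)$ which is linear and completely contractive on each $X(p)$ and
whose restriction $\sigma$ to $A$ is a nondegenerate $*$-representation.
\end{definition}

Put $H_p=X(p)\otimes_\sigma H$ and identify $H_e$ with $H$. By
\cite[Lemma 3.5]{MS}, complete contractivity on $X(p)$ means precisely that
$\tT_p(x\otimes h)=T(x)h$ defines a contraction $\tT_p:H_p\to H$. For
$r\leq p$ define the contraction
\[
T_{r,p}=I_r\otimes\tT_{r^{-1}p}:H_p\to H_r,\qquad
T_{r,p}(xy\otimes h)=x\otimes T(y)h,
\]
where $x\in X(r)$ and $y\in X(r^{-1}p)$. Here $I_r$ is the identity of $X(r)$,
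and $I_e\otimes C$ always means $C$. For $x\in X(s)$, let
$L_x:H_p\to H_{sp}$ be given by $L_x(z\otimes h)=xz\otimes h$. For
$l\leq r\leq p$ and $x,y\in X(s)$, evaluation on elementary tensors gives
\begin{equation}\label{rules}
T_{l,r}T_{r,p}=T_{l,p},\qquad T_{sr,sp}L_x=L_xT_{r,p},\qquad
L_x^*L_y=L_{\langle x,y\rangle}.
\end{equation}

Let $J\subseteq D(p)\cap D(q)$ be an order ideal. By the first of these
identities, $\norm{T_{r,p}\xi+T_{r,q}\eta}$ is a bounded increasing function of
$r\in J$. By polarization, the weak operator limit
\[
R_J(p,q)=\lim_{r\in J}T_{r,p}^*T_{r,q}
\]
exists. We write $\Theta_p(r)=T_{r,p}^*T_{r,p}$ and $\Theta_p(J)=R_J(p,p)$, so
that $\Theta_p(J)$ is the supremum of the increasing net
$(\Theta_p(r))_{r\in J}$.

\begin{definition}
An \emph{isometric dilation} of $T$ is a multiplicative map $V:X\to B(K)$,
where $K\supseteq H$, which is linear on each $X(p)$, restricts to a
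$*$-representation of $A$, and satisfies
\[
V(x)^*V(y)=V(\langle x,y\rangle),\qquad P_HV(x)=T(x)P_H
\qquad(x,y\in X(p),\ p\in P).
\]
It is \emph{minimal} if $V(X)H$ spans a dense subspace of $K$.
\end{definition}

We allow $V|A$ to be degenerate. It is nondegenerate if $V$ is minimal and
all the left actions are nondegenerate.

Given an isometric dilation, define isometries $W_p:H_p\to K$ by
$W_p(x\otimes h)=V(x)h$. Then $V(x)W_p=W_{sp}L_x$ for $x\in X(s)$. For a
hereditary set $J$, let $Q_J$ be the projection onto
$\bigvee_{r\in J}W_rH_r$, and let $Q_p=Q_{D(p)}$. If a net of hereditary sets
increases to $J$, the corresponding projections increase to $Q_J$.

\begin{lemma}\label{mart}
If $r\leq p$, then $W_r^*W_p=T_{r,p}$ and $Q_rW_p=W_rT_{r,p}$. If
$J\subseteq D(p)\cap D(q)$ is an order ideal, then $W_p^*Q_JW_q=R_J(p,q)$.
\end{lemma}
\begin{proof}
The first identity is clear for $r=e$. For $r\neq e$ it follows from
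\[
\langle V(x')h',V(x)V(y)h\rangle=\langle h',\sigma(\langle x',x\rangle)T(y)h\rangle,
\qquad x,x'\in X(r),\ y\in X(r^{-1}p).
\]
Hence $W_l^*(W_p-W_rT_{r,p})=0$ for all $l\leq r$, which is the second
identity. It gives $W_p^*Q_rW_q=T_{r,p}^*T_{r,q}$ for $r\in J$, and we pass to
the limit.
\end{proof}

\section{Regular dilations}\label{rd}

Fix a product system $X$ over $P$ and a c.c.\ representation $T$ of $X$ on $H$.

\begin{definition}\label{reg}
An isometric dilation of $T$ is \emph{regular} if
$Q_pQ_q=Q_{D(p)\cap D(q)}$ for all $p,q\in P$.
\end{definition}

This is modelled on the commutation condition (F4) for two-parameter
filtrations in \cite{CW}. When $P$ has interpolation, we put
$R(p,q)=R_{D(p)\cap D(q)}(p,q)$. Note that $R(r,p)=T_{r,p}$ for $r\leq p$.

\begin{proposition}\label{equiv}
Suppose $P$ has interpolation. The following are equivalent for an isometric
dilation $V$ of $T$.
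\begin{enumerate}
\item[(i)] $V$ is regular.
\item[(ii)] $W_p^*W_q=R(p,q)$ for all $p,q\in P$.
\item[(iii)] $Q_JQ_N=Q_{J\cap N}$ for all order ideals $J,N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (iii) implies (i). Since $W_p^*W_q=W_p^*Q_pQ_qW_q$, Lemma~\ref{mart}
shows that (i) implies (ii). Assume (ii) and fix $q\in P$ and $l\in J$. For
$r\in J\cap D(q)$, Lemma~\ref{mart} gives
\[
W_l^*Q_rW_q=R(l,r)T_{r,q}=R_{D(l)\cap D(r)}(l,q)=W_l^*Q_{D(l)\cap D(r)}W_q .
\]
As $r$ increases in the order ideal $J\cap D(q)$, the sets $D(l)\cap D(r)$
increase to $D(l)\cap D(q)$. Thus
\[
W_l^*Q_{J\cap D(q)}W_q=R(l,q)=W_l^*W_q .
\]
As $l\in J$ is arbitrary, $Q_JW_q=Q_{J\cap D(q)}W_q$. For $q\in N$ the range of
this operator lies in $Q_{J\cap N}K$. Hence
$Q_JQ_N=Q_{J\cap N}Q_JQ_N=Q_{J\cap N}$.
\end{proof}

\begin{remark}\label{gcd}
If greatest common divisors exist, then
$R(p,q)=I_r\otimes\tT_{r^{-1}p}^*\tT_{r^{-1}q}$ with $r=p\wedge q$. Every
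isometric dilation satisfies $W_{sp}^*W_{sq}=I_s\otimes W_p^*W_q$. So $V$ is
regular if and only if $P_HV(x)^*V(y)|H=T(x)^*T(y)$ whenever $x\in X(p)$,
$y\in X(q)$ and $p\wedge q=e$. This is the definition in \cite{S,Sh}.
\end{remark}

When $P$ has interpolation and $q_1,\ldots,q_n\leq p$, we write
\[
Z_p(q_1,\ldots,q_n)=\sum_{u\subseteq[n]}(-1)^{|u|}\,
\Theta_p\Big(D(p)\cap\bigcap_{i\in u}D(q_i)\Big).
\]
The next lemma takes the place of the factorization $R=S^*DS$ in
\cite[Lemma 3.3]{S}, whose scalar form on finite semilattices goes back to
\cite{Lin,W}. That factorization sums over all divisors of an element. We use
instead the finitely many order ideals that a finite set generates.

\begin{lemma}\label{pos}
Suppose $P$ has interpolation and all the operators $Z_p(q_1,\ldots,q_n)$ are
positive. Then $\sum_{i,j}\langle\xi_i,R(p_i,p_j)\xi_j\rangle\geq0$ for all
$p_1,\ldots,p_k\in P$ and $\xi_i\in H_{p_i}$.
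\end{lemma}
\begin{proof}
Let $J$ be an order ideal and let $\zeta=(\zeta_r)_{r\in J}$ be a bounded
family with $\zeta_r\in H_r$ and $T_{l,r}\zeta_r=\zeta_l$ for $l\leq r$. For
$N\subseteq J$ put $\norm{\zeta}_N=\sup_{r\in N}\norm{\zeta_r}$. We claim that,
for all order ideals $J_1,\ldots,J_n$,
\begin{equation}\label{claim}
\sum_{u\subseteq[n]}(-1)^{|u|}\norm{\zeta}^2_{J\cap\bigcap_{i\in u}J_i}\geq0 .
\end{equation}
Consider the tuples $\lambda=(p,q_1,\ldots,q_n)$ with $p\in J$, $q_i\in J_i$
and $q_i\leq p$, ordered coordinatewise. They form a directed set, because $J$
and all the sets $J\cap J_i$ are directed. Put
$N_u(\lambda)=D(p)\cap\bigcap_{i\in u}D(q_i)$. These sets increase with
$\lambda$, and their union is $J\cap\bigcap_{i\in u}J_i$. Indeed, for $r$ in the
latter set we may take $p=q_i=r$ for $i\in u$ and $q_i=e$ for $i\notin u$. Now
\[
0\leq\langle\zeta_p,Z_p(q_1,\ldots,q_n)\zeta_p\rangle
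=\sum_{u\subseteq[n]}(-1)^{|u|}\norm{\zeta}^2_{N_u(\lambda)},
\]
and (\ref{claim}) follows by taking the limit in $\lambda$.

For $\emptyset\neq v\subseteq[k]$, put $D_v=\bigcap_{i\in v}D(p_i)$ and
\[
\zeta^v_r=\sum_{i\in v}T_{r,p_i}\xi_i,\qquad r\in D_v .
\]
Apply (\ref{claim}) to $\zeta^v$, with $J=D_v$ and the order ideals $D(p_i)$,
$i\notin v$. Summing over $v$, we get
\begin{align*}
0&\leq\sum_{\emptyset\neq v\subseteq w\subseteq[k]}(-1)^{|w\setminus v|}
\norm{\zeta^v}^2_{D_w}\\
&=\sum_{\emptyset\neq w\subseteq[k]}\ \sum_{i,j\in w}
\langle\xi_i,R_{D_w}(p_i,p_j)\xi_j\rangle
\sum_{\{i,j\}\subseteq v\subseteq w}(-1)^{|w\setminus v|}.
\end{align*}
The innermost sum is $1$ if $w=\{i,j\}$ and $0$ otherwise. So the right hand
side is $\sum_{i,j}\langle\xi_i,R(p_i,p_j)\xi_j\rangle$.
\end{proof}

\begin{theorem}\label{main}
Let $P$ be a left cancellative semigroup with identity that has interpolation,
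and let $X$ be a product system over $P$. A c.c.\ representation $T$ of $X$ has
a regular isometric dilation if and only if
\begin{equation}\label{B}
Z_p(q_1,\ldots,q_n)\geq0\qquad\text{whenever } q_1,\ldots,q_n\leq p .
\end{equation}
In that case there is a minimal regular isometric dilation, and it is unique up
to a unitary equivalence that fixes $H$.
\end{theorem}
\begin{proof}
If $V$ is a regular dilation, the projections $Q_{q_i}$ commute. By
Proposition~\ref{equiv}(iii) and Lemma~\ref{mart},
\[
Z_p(q_1,\ldots,q_n)=W_p^*\prod_{i=1}^n(I-Q_{q_i})\,W_p\geq0 .
\]

Conversely, assume (\ref{B}). We first show that, for $a\in A$ and
$x,y\in X(s)$,
\begin{equation}\label{toep}
L_aR(p,q)=R(p,q)L_a,\qquad L_x^*R(sp,sq)L_y=R(p,q)L_{\langle x,y\rangle}.
\end{equation}
By (\ref{rules}), the operators $T_{r,p}$ and their adjoints intertwine the
actions of $A$. This gives the first identity. The directed set
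$D(sp)\cap D(sq)$ contains $s$, so the elements $sr$ with
$r\in D(p)\cap D(q)$ are cofinal in it. For such $r$,
\[
L_x^*T_{sr,sp}^*T_{sr,sq}L_y=T_{r,p}^*L_x^*L_yT_{r,q}
=T_{r,p}^*T_{r,q}L_{\langle x,y\rangle},
\]
and the second identity follows in the limit.

We can now carry out the Naimark construction, as in \cite{S}. On the algebraic
direct sum $K_0$ of the spaces $H_p$, the form
\[
\langle f,g\rangle_0=\sum_{p,q}\langle f_p,R(p,q)g_q\rangle
\]
is positive semidefinite by Lemma~\ref{pos}. Let $K$ be the Hausdorff
completion and $W_p:H_p\to K$ the canonical maps. Then $W_p^*W_q=R(p,q)$. In
particular $W_e$ is an isometry, by which we identify $H$ with a subspace of
$K$.

For $x\in X(s)$, let $V_0(x)$ be the linear map on $K_0$ that sends the summand
$H_p$ into $H_{sp}$ by $L_x$. Then $V_0$ is multiplicative, and (\ref{toep})
gives
\begin{gather*}
\langle V_0(a)f,g\rangle_0=\langle f,V_0(a^*)g\rangle_0,\\
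\langle V_0(x)f,V_0(y)g\rangle_0=\langle f,V_0(\langle x,y\rangle)g\rangle_0 .
\end{gather*}
Extend $V_0|A$ unitally to the algebra obtained by adjoining a unit to $A$, and
write $\norm{x}^21-\langle x,x\rangle=c^*c$ there. Then
\[
\norm{x}^2\norm{f}_0^2-\norm{V_0(x)f}_0^2=\norm{V_0(c)f}_0^2\geq0 .
\]
So $V_0(x)$ induces $V(x)\in B(K)$, the map $V|A$ is a $*$-representation, and
$V(x)^*V(y)=V(\langle x,y\rangle)$. Moreover,
\[
W_e^*V(x)W_p=\tT_{sp}L_x=T(x)\tT_p=T(x)W_e^*W_p,
\]
so that $P_HV(x)=T(x)P_H$. Since $V(x)h=W_s(x\otimes h)$, the dilation is
minimal and the maps $W_p$ are those of Section~\ref{prel}. By
Proposition~\ref{equiv}, $V$ is regular.

If $V'$ is another minimal regular dilation, then
$W_p'^{\,*}W'_q=R(p,q)$. Hence $W_p\xi\mapsto W'_p\xi$ extends to a unitary
that fixes $H$. It intertwines $V$ and $V'$, because $V(x)W_p=W_{sp}L_x$ and
$V'(x)W'_p=W'_{sp}L_x$.
\end{proof}

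Without interpolation the suprema in (\ref{B}) need not exist. To ask whether
the theorem extends further, we restate its condition.

\begin{definition}\label{breh}
Let $P$ be arbitrary. We say that $T$ \emph{satisfies Brehmer's inequalities}
if, for all $p\in P$, order ideals $J_1,\ldots,J_n\subseteq D(p)$ and real
numbers $c_1,\ldots,c_n$,
\[
\sum_ic_i1_{s\cdot J_i}\geq0\ \text{ for every } s\in P
\quad\Longrightarrow\quad\sum_ic_i\Theta_p(J_i)\geq0 .
\]
\end{definition}

For commutative $P$, these are exactly the linear inequalities among the
operators $\Theta_p(J)$ that hold for the backward shift on $\ell^2(P)$; see
Example~\ref{shift}.

\begin{lemma}\label{same}
If $P$ has interpolation, then $T$ satisfies Brehmer's inequalities if and only
if it satisfies (\ref{B}).
\end{lemma}
\begin{proof}
For the linear combination that defines $Z_p(q_1,\ldots,q_n)$,
Lemma~\ref{ideals} shows that the function in Definition~\ref{breh} is
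$1_{D(sp)}\prod_i(1-1_{D(sq_i)})\geq0$. So Brehmer's inequalities include
(\ref{B}).

Conversely, assume (\ref{B}), take a regular dilation, and suppose
$\sum_ic_i1_{J_i}\geq0$. The projections $Q_{J_i}$ commute, and
\[
\sum_ic_iQ_{J_i}=\sum_{\emptyset\neq u\subseteq[n]}\Big(\sum_{i\in u}c_i\Big)
\prod_{i\in u}Q_{J_i}\prod_{i\notin u}(I-Q_{J_i}).
\]
If the product indexed by $u$ is nonzero, then $N=\bigcap_{i\in u}J_i$ is
contained in no $J_i$ with $i\notin u$. Since $N$ is directed and these $J_i$
are hereditary, some $r\in N$ lies outside all of them. Then
$\sum_{i\in u}c_i=\sum_ic_i1_{J_i}(r)\geq0$. Thus $\sum_ic_iQ_{J_i}\geq0$, and
compressing by $W_p$ gives $\sum_ic_i\Theta_p(J_i)\geq0$.
\end{proof}

\begin{theorem}\label{range}
The following are equivalent for a left cancellative semigroup $P$ with
identity.
\begin{enumerate}
\item[(i)] $P$ has interpolation.
\item[(ii)] For every product system over $P$, a c.c.\ representation has a
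regular isometric dilation if and only if it satisfies Brehmer's inequalities.
\item[(iii)] For every product system over $P$, every c.c.\ representation that
satisfies Brehmer's inequalities has an isometric dilation.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{same}, (i) implies (ii), and clearly (ii)
implies (iii). Suppose that $a,b\leq p,q$ and that no $m$ satisfies
$a,b\leq m\leq p,q$. Then $a,b$ are incomparable, and so are $p,q$. We shall
twist a product system along the cycle $a,p,b,q$, in the spirit of Parrott's
example \cite{Pa}. In this proof and the next, $x,y,z,w$ denote elements of $P$.

\emph{The product system.} Put
\[
\Omega=D(p)\cup D(q),\qquad M=D(p)\cap D(q),\qquad U=\Omega\cap(aP\cup bP).
\]
Then $e\notin U$, and $U$ is the disjoint union of the sets
\[
U_a=M\cap aP,\quad U_b=M\cap bP,\quad U_p=U\setminus D(q),\quad
U_q=U\setminus D(p),
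\]
which contain $a,b,p,q$ respectively. (The failure of interpolation says that
$U_a\cap U_b=\emptyset$.) If $y\leq z$ lie in different parts, then
$y\in U_a\cup U_b$ and $z\in U_p\cup U_q$. So a chain in $U$ changes parts at
most once. Let $F$ be the unitary on $\bC^2$ that exchanges the coordinates.
For $y\leq z$ in $U$, put $g(y,z)=F$ if $y\in U_b$ and $z\in U_q$, and
$g(y,z)=I$ otherwise. Then
\begin{equation}\label{cocycle}
g(y,w)=g(z,w)g(y,z)\qquad(y\leq z\leq w\text{ in }U).
\end{equation}

For $x\leq y$ in $\Omega$, let $E(x,y)=\bC^2$ if $x\notin U$ and $y\in U$, and
let $E(x,y)=\bC$ otherwise. If $x\leq y\leq z$ in $\Omega$, at most one of
$E(x,y)$ and $E(y,z)$ is two dimensional. Define a unitary multiplication
$E(x,y)\otimes E(y,z)\to E(x,z)$ by
$\xi\otimes\lambda\mapsto\lambda g(y,z)\xi$ if $x\notin U$ and $y\in U$, and by
scalar multiplication in all other cases. Associativity for
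$x\leq y\leq z\leq w$ is (\ref{cocycle}) when $y$ is the first term of the
chain that lies in $U$. In the other cases it is just linearity.

Let $A=c_0(\Omega)$, with minimal projections $\delta_x$, and let
\[
X(s)=\bigoplus_{x:\ xs\in\Omega}E(x,xs)
\]
be the direct sum of Hilbert $A$-modules. Here $f\in A$ acts on $E(x,y)$ by
$f(x)$ on the left and by $f(y)$ on the right, and the $A$-valued inner product
is the scalar one times $\delta_y$. Set $E(x,y)E(y',z)=0$ for $y\neq y'$. Since
$\Omega$ is hereditary, multiplication maps $X(s)\otimes X(t)$ isometrically
onto $X(st)$. So $X$ is a product system.

\emph{The representation.} Let $H=\ell^2(\Omega\cap aP)$, with basis
$(\epsilon_x)$ and matrix units $e_{xy}$. For $\xi\in E(x,y)$, put
$T(\xi)=\xi e_{xy}$ if $a\leq x$ (in which case $\xi$ is a scalar), and
$T(\xi)=0$ otherwise. This map is multiplicative. The space $H_s$ is the
orthogonal sum of the spaces $E(x,xs)\otimes\epsilon_{xs}$ over those $x$ with
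$a\leq xs\in\Omega$. For $r\leq s$, the map $T_{r,s}$ sends the summand indexed
by $x$ isometrically onto the summand of $H_r$ indexed by $x$ if $a\leq xr$,
and annihilates it otherwise. Taking $r=e$, we see that $\tT_s$ is a partial
isometry, so $T$ extends to a c.c.\ representation of $X$. We also see that
$\Theta_s(J)$ acts on the summand indexed by $x$ as the scalar
$1_{x\cdot J}(a)$. Hence $T$ satisfies Brehmer's inequalities.

\emph{The obstruction.} Suppose $V$ is an isometric dilation of $T$. For
$y\leq z$ in $U$, let $v_{yz}$ be the image under $V$ of $1\in E(y,z)$. For
$y\in U$, let $\xi_y,\eta_y$ be the standard basis of $E(e,y)=\bC^2$. By the
definition of the multiplication,
\[
V(\xi_p)=V(\xi_a)v_{ap}=V(\xi_b)v_{bp},\qquad
V(\xi_q)=V(\xi_a)v_{aq}=V(\eta_b)v_{bq}.
\]
Therefore
\[
v_{ap}^*v_{aq}=V(\xi_p)^*V(\xi_q)=v_{bp}^*V(\langle\xi_b,\eta_b\rangle)v_{bq}=0 .
\]
But $v_{ap}$ is a contraction and $P_Hv_{ap}\epsilon_p=\epsilon_a$, so
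$v_{ap}\epsilon_p=\epsilon_a$. Likewise $v_{aq}\epsilon_q=\epsilon_a$. This
contradicts the orthogonality of the two ranges, and (iii) fails.
\end{proof}

If all the sets $D(p)$ are finite, as for $P=\{0,2,3,4,\ldots\}$, then $A$, $H$
and every $X(s)$ in this construction are finite dimensional. The left actions
in it are not all injective, and we make no claim about the range of the
theorem for restricted classes of product systems. Examples~\ref{shift} and
\ref{scalar} show, however, that it can fail for the trivial product system too.

The next result does not refer to Definition~\ref{breh}.

\begin{proposition}\label{twins}
Suppose $P$ has no infinite strictly decreasing chain and does not have
interpolation. Then some product system over $P$ has two c.c.\ representations
$T'$ and $T''$ on the same space, agreeing on $A$, such that
$\tT_s'^{\,*}\tT'_s=\tT_s''^{\,*}\tT''_s$ for all $s\in P$, $T'$ has a regular
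isometric dilation, and $T''$ has no isometric dilation.
\end{proposition}
\begin{proof}
We can choose $a,b,p,q$ in the last proof so that interpolation holds within
$D(p)$ and within $D(q)$. Indeed, if it fails within some $D(z)$, take a
minimal such $z$ and choose the four elements in $D(z)$. Being incomparable,
$p$ and $q$ lie strictly below $z$.

Keep the notation of that proof. For a hereditary set $N\subseteq\Omega$, the
subspace $\ell^2(N\cap aP)$ is invariant for $T$. Write $T^N$ for the
restriction and put
\[
T'=T^{D(p)}\oplus T^{D(q)},\qquad T''=T\oplus T^M .
\]
Each $\delta_x$ has the same multiplicity in both, so we may identify the two
representations of $A$. Both $\tT_s'^{\,*}\tT'_s$ and $\tT_s''^{\,*}\tT''_s$
are then the projection onto the closed span of the vectors $\xi\otimes h$ with
$\xi\in E(x,xs)$ and $a\leq x$. An isometric dilation of $T''$ would also
dilate $T$, so there is none.

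It remains, by symmetry, to find a regular dilation of $T^{D(p)}$. Let
$K=\bigoplus_{x\leq p}E(x,p)$. For $\xi\in E(x,y)$, let $V(\xi)$ be left
multiplication by $\xi$, which is $0$ if $y\not\leq p$. The summands with
$a\leq x$ form a copy of $\ell^2(D(p)\cap aP)$, and $V$ is an isometric
dilation of $T^{D(p)}$. For a hereditary set $J$, the range of $Q_J$ is the sum
of those $E(x,p)$ for which $a\leq xr\leq p$ for some $r\in J$. Suppose $x$ has
this property for some $r\leq s$ and also for some $r'\leq t$. Interpolating
within $D(p)$ between $a,x$ and $xr,xr'$, we get $l\leq r,r'$ with
$a\leq xl\leq p$. Hence $Q_sQ_t=Q_{D(s)\cap D(t)}$.
\end{proof}

We turn to double commutation. For the rest of this section, $P$ is right LCM.

\begin{definition}\label{dc}
We call $T$ \emph{doubly commuting} if $R(p,q)=T_{p,w}T_{q,w}^*$ whenever
$pP\cap qP=wP$, and $R(p,q)=0$ whenever $pP\cap qP=\emptyset$.
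\end{definition}

For $P=\bZp$ this is equivalent to Solel's definition, by
\cite[Lemma 3.9(i)]{S}. For the trivial product system over a lattice ordered
group it is the contractive Nica covariance of \cite{DFK,L1}.

Let $V$ be a minimal isometric dilation, and let $\Pi_p$ be the projection onto
$\bigvee_{t\geq p}W_tH_t$. For $p\neq e$ this is the closed span of
$V(X(p))K$. Put $\Pi_{p\vee q}=0$ if $pP\cap qP=\emptyset$. Following
\cite{F}, $V$ is \emph{Nica-covariant} if $\Pi_p\Pi_q=\Pi_{p\vee q}$ for all
$p,q$. The next result is the counterpart, in our setting, of the equivalence
between $*$-regularity and Nica covariance in \cite{Sk,L2}.

\begin{proposition}\label{nica}
Suppose $T$ satisfies (\ref{B}). Its minimal regular dilation is Nica-covariant
if and only if $T$ is doubly commuting.
\end{proposition}
\begin{proof}
If $q\leq w\leq t$, then $W_t^*W_q=T_{q,t}^*=W_t^*W_wT_{q,w}^*$ by
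Lemma~\ref{mart}. Hence $\Pi_wW_q=W_wT_{q,w}^*$. So $T$ is doubly commuting if
and only if
\begin{equation}\label{dceq}
W_p^*W_q=W_p^*\Pi_{p\vee q}W_q\qquad(p,q\in P).
\end{equation}
Nica covariance implies (\ref{dceq}), because $\Pi_pW_p=W_p$.

Assume (\ref{dceq}) and let $t\geq p$. If $pP\cap qP=\emptyset$, then
$W_t^*W_q=0$. If $w=p\vee q$ exists, then $tP\cap wP=tP\cap qP$, and
\[
W_t^*\Pi_wW_q=W_t^*W_wT_{q,w}^*=W_t^*\Pi_{t\vee w}W_wT_{q,w}^*
=W_t^*\Pi_{t\vee q}W_q=W_t^*W_q .
\]
In both cases $\Pi_pW_q=\Pi_{p\vee q}W_q$. Applying this to every $q'\geq q$, we
find that the range of $\Pi_p\Pi_q$ lies in that of $\Pi_{p\vee q}$. Since
$\Pi_{p\vee q}\leq\Pi_p,\Pi_q$, it follows that $\Pi_p\Pi_q=\Pi_{p\vee q}$.
\end{proof}

\section{Examples}\label{ex}

When greatest common divisors exist,
\[
Z_p(q_1,\ldots,q_n)=\sum_{u\subseteq[n]}(-1)^{|u|}\Theta_p(q_u),\qquad
q_u=\bigwedge_{i\in u}q_i,\quad q_\emptyset=p .
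\]
If $q_1\leq q_2$, the terms with $1\in u$ cancel in pairs, so $q_1$ may be
deleted from the list. Also, for $s\in P$ and $m\leq p$,
\begin{align}
Z_{sp}(sq_1,\ldots,sq_n)&=I_s\otimes Z_p(q_1,\ldots,q_n),\label{transl}\\
Z_p(q_1,\ldots,q_n)&=Z_p(q_1,\ldots,q_n,m)
+T_{m,p}^*Z_m(q_1\wedge m,\ldots,q_n\wedge m)T_{m,p}.\label{split}
\end{align}
The second identity is obtained by separating the terms of
$Z_p(q_1,\ldots,q_n,m)$ that involve $m$. Splittings of this kind are used for
$*$-regular dilations in \cite[Section 4]{L2}.

\subsection{The case of a lattice ordered group}

Let $P$ be the positive cone of a lattice ordered group $G$, not necessarily
abelian. We use the following standard facts (\cite{D}). The order is invariant
under left and right translations and is reversed by inversion, and the lattice
is distributive. If $s_1,\ldots,s_n\in P$ are pairwise \emph{disjoint}
($s_i\wedge s_j=e$), they commute, and $s_u:=\prod_{i\in u}s_i$ equals
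$\bigvee_{i\in u}s_i$. For such elements put
\[
B(s_1,\ldots,s_n)=\sum_{u\subseteq[n]}(-1)^{|u|}\,
I_{s_{[n]\setminus u}}\otimes\tT_{s_u}^*\tT_{s_u}.
\]
This is $Z_p(ps_1^{-1},\ldots,ps_n^{-1})$ for $p=s_1\cdots s_n$.

\begin{theorem}\label{lgroup}
Let $S$ be a set that generates $P$ as a monoid. Then $T$ has a regular
isometric dilation if and only if $B(s_1,\ldots,s_n)\geq0$ for all pairwise
disjoint $s_1,\ldots,s_n\in S$.
\end{theorem}
\begin{proof}
Necessity is part of Theorem~\ref{main}. For sufficiency, we first show that
$B(s_1,\ldots,s_n)\geq0$ for all pairwise disjoint $s_i\in P$. If some $s_i=e$,
this operator is $0$. Suppose $s_1=s's''$ with $s',s''\in P$. Both factors lie
below $s_1$, so they are disjoint from $s_2,\ldots,s_n$. Apply (\ref{split})
with $p=s_1\cdots s_n$, $q_i=ps_i^{-1}$ and $m=p(s'')^{-1}$. We have
$q_1=m(s')^{-1}\leq m$, and $q_i\wedge m=ms_i^{-1}$ for $i\geq2$. Using
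(\ref{transl}), we get
\[
B(s_1,\ldots,s_n)=I_{s'}\otimes B(s'',s_2,\ldots,s_n)
+T_{m,p}^*B(s',s_2,\ldots,s_n)T_{m,p}.
\]
The assertion follows by induction on the total length of $s_1,\ldots,s_n$ as
words in $S$.

Now let $q_1,\ldots,q_n\leq p$. As in the proof of \cite[Theorem 3.1]{L1}, we
remove common factors one at a time. Call a pair $i\neq j$ \emph{bad} if
$q_i\vee q_j\neq p$. We prove that $Z_p(q_1,\ldots,q_n)\geq0$ by induction on
$n$ and, for fixed $n$, on the number of bad pairs. If there are none, the
elements $s_i=q_i^{-1}p$ are pairwise disjoint, and
$Z_p(q_1,\ldots,q_n)=I_{q_{[n]}}\otimes B(s_1,\ldots,s_n)\geq0$. If $\{1,2\}$ is
bad, apply (\ref{split}) with $m=q_1\vee q_2$. The first term is
$Z_p(m,q_3,\ldots,q_n)$, which has a shorter list. In the second term,
\[
(q_i\wedge m)\vee(q_j\wedge m)=(q_i\vee q_j)\wedge m .
\]
This equals $m$ if $\{i,j\}=\{1,2\}$ or if $\{i,j\}$ was not bad. So the second
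term has fewer bad pairs, and both terms are positive.
\end{proof}

For $P=\bZp$ and the standard generators, this is Solel's condition
(\ref{solel}). For the cone of a direct sum of subgroups of $\mathbb R$, with
$S$ the union of the coordinate axes, it is the condition of
\cite[Theorem 5.1]{Sh}. That condition is therefore necessary and sufficient,
with no commensurability assumption. In particular this is so over
$\mathbb R_+^k$.

\subsection{The case of an Artin monoid}

Let $P$ be the Artin monoid on a finite set $S$, with the relations
$sts\cdots=tst\cdots$ ($m_{st}$ letters on each side, and no relation if
$m_{st}=\infty$). A set $v\subseteq S$ is \emph{spherical} if it generates a
finite subgroup of the associated Coxeter group. By \cite{BS}, $P$ is
cancellative, is right LCM and has greatest common divisors. Moreover,
$\bigcap_{s\in v}Ps$ is nonempty exactly when $v$ is spherical, and it then
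equals $P\Delta_v$, where $\Delta_v$ is a product of letters from $v$
($\Delta_\emptyset=e$). The relations preserve the length of a word and the set
of its letters. In particular, each $D(p)$ is a finite partially ordered set.

\begin{theorem}\label{artin}
A c.c.\ representation $T$ of a product system over an Artin monoid has a
regular isometric dilation if and only if, for every spherical $v\subseteq S$,
\begin{equation}\label{sph}
\sum_{u\subseteq v}(-1)^{|u|}\,I_{\Delta_v\Delta_u^{-1}}\otimes
\tT_{\Delta_u}^*\tT_{\Delta_u}\geq0 .
\end{equation}
\end{theorem}
\begin{proof}
Write $B_v$ for the operator in (\ref{sph}). For $l\in P$, the set
$v(l)=\{s\in S:l\in Ps\}$ is spherical. For $s\in v(l)$ and $r\leq l$, we have
$r\leq ls^{-1}$ if and only if $r^{-1}l\in Ps$. So the greatest common divisor
of the elements $ls^{-1}$, $s\in u\subseteq v(l)$, is $l\Delta_u^{-1}$. Hence
\[
Z_l\big((ls^{-1})_{s\in v(l)}\big)=I_{l\Delta_{v(l)}^{-1}}\otimes B_{v(l)} .
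\]
Taking $l=\Delta_v$ proves necessity.

Assume (\ref{sph}) and fix $p$. The functions $1_{D(r)}$, $r\leq p$, form a
basis for the functions on $D(p)$. Let $\Phi$ be the linear map with
$\Phi(1_{D(r)})=\Theta_p(r)$. For $l\leq p$,
\[
1_{\{l\}}=1_{D(l)}\prod_{s\in v(l)}(1-1_{D(ls^{-1})}),
\]
so $\Phi(1_{\{l\}})=T_{l,p}^*Z_l((ls^{-1})_{s\in v(l)})T_{l,p}\geq0$. Thus
$\Phi$ is positive, and
$Z_p(q_1,\ldots,q_n)=\Phi(\prod_i(1-1_{D(q_i)}))\geq0$.
\end{proof}

For example, contractions that commute along the edges of a finite graph have
a regular dilation to isometries with the same commutation relations if and
only if every clique satisfies Brehmer's condition. Nothing is required of
noncommuting pairs. In contrast, a Nica-covariant dilation forces each such
pair to be a row contraction.

\begin{corollary}\label{dccor}
Let $P$ be an Artin monoid or the positive cone of a lattice ordered group.
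Every doubly commuting c.c.\ representation of a product system over $P$ has a
regular isometric dilation, and the minimal one is Nica-covariant.
\end{corollary}
\begin{proof}
If $r\vee r'=p$, then Definition~\ref{dc} gives
\[
\Theta_p(r)\Theta_p(r')=T_{r,p}^*R(r,r')T_{r',p}=\Theta_p(r\wedge r').
\]
The lists $q_1,\ldots,q_n\leq p$ that are tested in Theorems~\ref{lgroup} and
\ref{artin} satisfy $q_u\vee q_j=p$ for $j\notin u$. In the first case this is
because $s_u\wedge s_j=e$. In the second, $q_j=ps^{-1}$ is a maximal proper
divisor of $p$, and $q_u\not\leq q_j$ because $\Delta_u\notin Ps$ for
$s\notin u$. So the positive contractions $\Theta_p(q_i)$ commute, and
\[
Z_p(q_1,\ldots,q_n)=\prod_i(I-\Theta_p(q_i))\geq0 .
\]
The last assertion is Proposition~\ref{nica}.
\end{proof}

\subsection{The case $A=X(p)=\bC$}

For the trivial product system, a c.c.\ representation is a unital homomorphism
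$p\mapsto T_p$ into the contractions on $H$, and $T_{r,p}=T_{r^{-1}p}$.

\begin{example}\label{shift}
Let $P$ be commutative, and let $T$ be the backward shift on $\ell^2(P)$. Thus
$T_t\epsilon_w=\epsilon_{t^{-1}w}$ if $t\leq w$, and $T_t\epsilon_w=0$
otherwise. For an order ideal $J\subseteq D(p)$ we have
$\Theta_p(J)\epsilon_w=1_{w\cdot J}(p)\epsilon_w$. Also, $1_{s\cdot J}(a)$ is
$0$ unless $sp=aw$ for some $w$, in which case it equals $1_{w\cdot J}(p)$. So
the hypothesis in Definition~\ref{breh} holds exactly when the conclusion holds
for $T$. In particular, $T$ satisfies Brehmer's inequalities.

We claim that $T$ has a regular dilation $V$ only if $P$ has interpolation. Let
$a,b\leq p,q$. Since $T_t\epsilon_t=\epsilon_e$ is a unit vector,
$V_t\epsilon_t=\epsilon_e$ for all $t$. Hence
$V_p\epsilon_{a^{-1}p}=V_a\epsilon_e=V_q\epsilon_{a^{-1}q}$. Cancelling $V_b$,
we obtain a unit vector
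\[
k=V_{b^{-1}p}\,\epsilon_{a^{-1}p}=V_{b^{-1}q}\,\epsilon_{a^{-1}q}
\]
in the ranges of both $Q_{b^{-1}p}$ and $Q_{b^{-1}q}$. By regularity, there is
$r\leq b^{-1}p,b^{-1}q$ with
$0\neq W_r^*k=T_{(br)^{-1}p}\,\epsilon_{a^{-1}p}$. This means that $a\leq br$,
so $m=br$ interpolates. Thus, for commutative $P$, statement (ii) of
Theorem~\ref{range} for the trivial product system alone already implies (i).
\end{example}

\begin{example}\label{scalar}
Statement (iii) of Theorem~\ref{range} can also fail for the trivial product
system. Let $P$ have generators $b,c$ and $a_i$ ($i\in\mathbb Z/4$), and
relations $ba_i=ca_{i+1}$. Occurrences of these two-letter words cannot
overlap, so the words containing no $ba_i$ are normal forms. Left
multiplication by each generator is injective on them, so $P$ is left
cancellative. Also, each $p$ has at most two factorizations $p=ra_i$. Let $C_p$
be the set of the elements $r$ that occur in them.

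Let $N$ be the $2\times2$ nilpotent Jordan block and
$(\lambda_i)=(1,1,1,-1)$. Put $T_b=T_c=0$ and $T_{a_i}=\lambda_iN/\sqrt2$. For
each order ideal $J\subseteq D(p)$,
\[
\Theta_p(J)=1_J(p)\Big(I-\frac{|C_p|}{2}N^*N\Big)
+\frac12\sum_{r\in C_p}1_J(r)N^*N ,
\]
so $T$ satisfies Brehmer's inequalities. An isometric dilation $V$ would
satisfy $V_{a_i}^*V_{a_j}=V_{a_{i+1}}^*V_{a_{j+1}}$. Since
$\sum_i\lambda_i\lambda_{i+d}=0$ for $d\neq0$, the operator
$\sum_i\lambda_iV_{a_i}$ would have norm $2$. But its compression to $H$ is
$2\sqrt2\,N$.
\end{example}

\begin{example}\label{gl2}
Corollary~\ref{dccor} does not extend to all right LCM semigroups. Let $P$
consist of the nonsingular $2\times2$ integer matrices. Then $r\leq p$ if and
only if $p\mathbb Z^2\subseteq r\mathbb Z^2$, and $p\wedge q$ and $p\vee q$
correspond to the sum and the intersection of subgroups. The index
$d(p)=|\det p|$ satisfies $d(p\wedge q)d(p\vee q)=d(p)d(q)$. Hence, for
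$\beta>0$, $T_p=d(p)^{-\beta/2}$ is a doubly commuting representation on $\bC$.
Let $p=2I$, and let $q_1,q_2,q_3$ correspond to the three subgroups of index
$2$. Any two of the elements $q_i$ have $e$ as a greatest common divisor, so
\[
Z_p(q_1,q_2,q_3)=1-3\cdot2^{-\beta}+2\cdot4^{-\beta}
=(1-2^{-\beta})(1-2^{1-\beta}).
\]
(This is the inverse of an Euler factor of the partition function of the
$GL_2$-system in \cite{CM}.) It is negative for $0<\beta<1$, and then $T$ has no
regular dilation.
\end{example}

\end{document}
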